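\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Efficient Triangulations in Every Cobordism Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

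\begin{abstract}
We prove that every closed smooth $d$-manifold is cobordant to a manifold that can be triangulated with $e^{O(\sqrt d)}$ vertices. The oriented and complex cobordism groups are generated by manifolds obeying the same bound. The order $\sqrt d$ is optimal in all three cases, and it is the order known for $\RP^d$. The proof has two parts. We triangulate real and complex generalized Bott manifolds with few vertices, and we show that those with at most $\log_2 d+4$ stages already generate unoriented and complex cobordism additively.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
How many vertices does it take to triangulate a manifold of large dimension? Most of what is known comes from the study of real projective space. In low dimensions the answer can be exact: Guyer, Steinerberger and Yang~\cite{GSY} obtained a $24$-vertex $\RP^5$ from a centrally symmetric polytope, and Chang~\cite{Chang} confirmed their conjecture that $24$ is the minimum. In high dimensions, the quadratic lower bound of Arnoux and Marin~\cite{AM} stood for a long time against exponential constructions. Adiprasito, Avvakumov and Karasev~\cite{AAK} brought the upper bound down to $e^{O(\sqrt d\log d)}$, and Frankl, Pach and P\'alv\"olgyi~\cite{FPP} to $e^{O(\sqrt{d\log d})}$. The order of the exponent was recently settled by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski~\cite{FHMNV}.

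\begin{proposition}[Frick et al., 2026]\label{prop:frick}
The space $\RP^d$ has a triangulation with at most $2^{10\sqrt{d+1}}$ vertices. Conversely, let $K$ be a simplicial complex with $N\geq2$ vertices.
\begin{enumerate}
\item[(a)] If $x^k\neq0$ for some $x\in H^1(K;\F_2)$, then $N\geq\frac12e^{\sqrt k/2}$.
\item[(b)] Every map from $K$ to a CW complex without homotopy groups above degree $r$ factors, up to homotopy, through a complex of dimension at most $C_r\log^2N$.
\end{enumerate}
\end{proposition}

The lower bounds apply to a wide range of manifolds, while the construction concerns a single family. It is natural to ask for an upper bound of similar scope. No bound in terms of $d$ can hold for all $d$-manifolds up to homeomorphism, since for $d\geq2$ there are infinitely many. Up to cobordism there are finitely many, and the question becomes meaningful: how many vertices are needed to realize an arbitrary system of Stiefel--Whitney numbers?

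The classical representatives give an exponential answer. Every cobordism class is a sum of products of projective spaces and Milnor hypersurfaces~\cite{Stong}, or of products of the toric generators of Buchstaber and Ray~\cite{BR}. Under the product triangulation, vertex numbers multiply. The savings available for one large projective space are thus lost on a product of many small factors, and $(\RP^2)^{d/2}$ receives $6^{d/2}$ vertices. We know of no earlier subexponential bound that covers all classes.

\subsection{Main result}
We show that every cobordism class is as cheap as $\RP^d$, up to the constant in the exponent. Write $\fN_d$, $\Omega^{SO}_d$ and $\Omega^U_d$ for the unoriented, oriented and complex cobordism groups in real dimension $d\geq 1$.

\begin{thm}[Main Result]\leavevmode
\begin{enumerate}
\item Every closed smooth $d$-manifold is cobordant, in $\fN_d$, to a connected smooth manifold that has a triangulation with at most $e^{100\sqrt d}$ vertices.
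\item The groups $\Omega_d^{SO}$ and $\Omega_d^U$ are generated by manifolds that have triangulations with at most $e^{500\sqrt d}$ vertices.
\item There is $c>0$ such that the following holds for all large $d$. In at least half of the classes of $\fN_d$, every manifold needs at least $e^{c\sqrt d}$ vertices. So does some member of every generating set of $\Omega_d^{SO}$ when $4\mid d$, and of $\Omega_d^U$ when $2\mid d$.
\end{enumerate}
\end{thm}

Part (2) has to be stated for generators because these groups can be infinite. Part (3) is a quick consequence of Proposition~\ref{prop:frick}, so the new content is in (1) and (2). We have not optimized the constants. One consequence of (1) is that no lower bound depending only on Stiefel--Whitney numbers can exceed $e^{100\sqrt d}$.

Our representatives come from iterated projective bundles, which we call towers. In \S\ref{sec:tri} we show that a tower is cheap to triangulate if its fiber dimensions are bounded by a geometric progression. In \S\ref{sec:cob} we prove the central statement, Theorem~\ref{thm:generate}: such towers generate cobordism \emph{as a group}, so that long products are never needed.

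\section{Triangulations of Towers}\label{sec:tri}

\subsection{Background}
To triangulate a manifold is to give a simplicial complex homeomorphic to it. We use the \emph{pulling triangulation} of a polytopal complex~\cite{DRS}. It adds no vertices, and on each cell it depends only on an ordering of the vertices of that cell.

Let $\K$ be $\R$ or $\C$, and let $U$ be the group of unit scalars in $\K$. Fix integers $n_1,\dots,n_s\geq0$ and a set of coordinates $E=E_1\sqcup\dots\sqcup E_s$ with $|E_i|=n_i+1$. Let $a=(a_{jh})$ be an $E\times s$ matrix such that, for $j\in E_i$,
\[
a_{jh}\in\{0,1,2\}\ \text{ if }h<i,\qquad a_{ji}=1,\qquad a_{jh}=0\ \text{ if }h>i.
\]
The group $U^s$ acts freely on the product of unit spheres $Z=\prod_iS(\K^{E_i})$ by $(t\cdot z)_j=z_j\prod_ht_h^{a_{jh}}$. We call $M=Z/U^s$ a \emph{tower} with $s$ \emph{stages}. It is obtained from a point by $s$ successive projective bundles with fibers $\K P^{n_1},\dots,\K P^{n_s}$, and its dimension over $\K$ is $n=\sum n_i$. Towers are examples of generalized Bott manifolds~\cite{CMS}. A tower with $n\geq1$ is \emph{short} if
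\[
n_i+1\leq 2^{\,3+i-s}\,n\qquad\text{for all }i.
\]
Taking $i=1$ shows that a short tower has at most $\log_2n+4$ stages.

\subsection{Towers with few vertices}

\begin{theorem}\label{thm:towers}
A real tower has a smooth triangulation with at most $\exp\big(10\sum_i\sqrt{n_i+1}\big)$ vertices. A complex tower has a triangulation with at most $\exp\big(20\sum_i(s-i+1)\sqrt{n_i+1}\big)$ vertices. For short towers these numbers are at most $e^{97\sqrt n}$ and $e^{660\sqrt n}$, respectively.
\end{theorem}

The last sentence follows from the first two, because $4\sum_{\ell\geq1}2^{-\ell/2}<9.7$ and $4\sum_{\ell\geq1}\ell\,2^{-\ell/2}<33$. We prove the first two in the rest of this section.

\subsection*{The Orbit Polytope}
The following set system is of the kind used in~\cite{AAK,FPP}. The idea of building it from cographs is due to Frick et al.~\cite{FHMNV}. We include a proof of the version we need.

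\begin{lemma}\label{lem:family}
On a set of $m\geq1$ elements there is a family $\cF$ that is closed under taking subsets, contains all singletons, and has at most $2^{10\sqrt m}$ members, each of size at most $4\sqrt m$, with the following property. For every nonempty set $W$, any two maximal members of $\{A\in\cF:A\subseteq W\}$ intersect.
\end{lemma}

\begin{proof}
Let $H_0$ be the graph with one vertex. Let $H_{k+1}$ be the disjoint union of two copies of the join of two copies of $H_k$. Then $H_k$ has $4^k$ vertices, and its cliques and stable sets have size at most $2^k$. Let $\kappa_k$ and $\kappa'_k$ count its cliques and its stable sets, the empty set included. From $\kappa_{k+1}\leq2\kappa_k^2$ and $\kappa'_{k+1}\leq4(\kappa'_k)^2$ we get $2\kappa_k\leq4^{2^k}$ and $4\kappa'_k\leq8^{2^k}$. Take the least $k$ with $4^k\geq m$, so that $2^k\leq2\sqrt m$, and let $H$ be an induced subgraph of $H_k$ on $m$ vertices. Let $\cF$ consist of the unions of a clique and a stable set of $H$. The numerical bounds follow.

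In every nonempty induced subgraph $H[W]$, each maximal clique meets each maximal stable set~\cite{CLS}. Indeed, $H[W]$ is a single vertex, or a disjoint union or a join of two smaller induced subgraphs. In a disjoint union, a maximal clique is a maximal clique of one part, and a maximal stable set restricts to a maximal stable set of that part, so induction applies. Joins are handled by complementation. Finally, a maximal member of $\cF$ inside $W$ contains both a maximal clique and a maximal stable set of $H[W]$.
\end{proof}

Let $Q=\prod_i\Delta^{E_i}\subseteq\R^E$ be the product of the standard simplices. For $v\in Q$ let $A_v\subseteq E$ be the set of nonzero coordinates of $v$.

\begin{lemma}\label{lem:orbit}
The polytope $Q$ has a triangulation $\cT$ with at most $\prod_i2^{10\sqrt{n_i+1}}$ vertices such that $|A_v\cap E_i|\leq4\sqrt{n_i+1}$ for every vertex $v$, and
\begin{equation}\label{eq:meet}
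A_v\cap A_w\cap E_i\neq\emptyset\quad\text{for all $i$ and all vertices $v,w$ of a common simplex.}
\end{equation}
\end{lemma}

\begin{proof}
Take the family $\cF$ of Lemma~\ref{lem:family} on $E_i$. For each nonempty $A\in\cF$, lift the barycenter of the face $\Delta^A$ to height $1/|A|$. The lower faces of the convex hull subdivide $\Delta^{E_i}$. For each cell there is $y\in\R^{E_i}$ with $\sum_{j\in A}y_j\leq1$ for all $A\in\cF$, and with equality at the vertices of the cell. Put $W=\{j:y_j>0\}$. If equality holds for $A$, then $A\cap W$ is a nonempty maximal member of $\cF$ inside $W$. Hence any two vertices of a cell have intersecting supports. Let $\cT$ be a pulling triangulation of the product of these $s$ subdivisions.
\end{proof}

\subsection*{Real Towers}
Identify each sphere $S(\R^{E_i})$ radially with the boundary of a cross-polytope. The reflections of $\cT$ in the coordinate hyperplanes then form a smooth triangulation of $Z$ that is invariant under all sign changes. It has at most $\prod_i2^{14\sqrt{n_i+1}}$ vertices. By~\eqref{eq:meet}, two vertices that are adjacent or equal have, in every $E_i$, a common nonzero coordinate of the same sign.

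Let $t\in\{\pm1\}^s$ be nontrivial, and let $i$ be the first index with $t_i=-1$. Then $t$ negates all coordinates in $E_i$. Therefore the closed stars of $v$ and $tv$ are disjoint for every vertex $v$, and the quotient is a simplicial complex. Since $14\log2<10$, this proves the real case.

\subsection*{Complex Towers: Rounding}
Now let $\K=\C$. The map
\[
\mu:Q\times\R^E\to M,\qquad \mu(p,\theta)=\big[(\sqrt{p_j}\,e^{2\pi\sqrt{-1}\,\theta_j})_{j\in E}\big]
\]
is onto. We have $\mu(p,\theta)=\mu(p',\theta')$ exactly when
\begin{equation}\label{eq:fiber}
p=p'\quad\text{and}\quad\theta-\theta'\in\Z^E+a\R^s+\R^{E\setminus A_p}.
\end{equation}
So there is a torus over each point of $Q$. All our vertices will lie in the tori over the vertices of $\cT$, which have small dimension.

Let $V$ be the vertex set of $\cT$. For $v\in V$ choose one \emph{pivot} in each set $A_v\cap E_i$, and let $A'_v$ be $A_v$ with its pivots removed. The pivot rows of $a$ form a unitriangular matrix. Hence for $\theta\in\R^E$ there is a unique $\tau_v(\theta)\in\R^s$ such that $\theta-a\tau_v(\theta)$ vanishes at the pivots. Define
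\[
g_v:\R^E\to\R^{A_v'},\qquad g_v\theta=(\theta-a\tau_v(\theta))|_{A_v'}.
\]
This linear map is onto, takes integer vectors to integer vectors, and has kernel $a\R^s+\R^{E\setminus A_v}$. For a simplex $\sigma\in\cT$ put $A_\sigma=\bigcup_{v\in\sigma}A_v$. Finally, set $\delta_i=4^{\,i-s}/24$ and note that $\sum_{h<i}\delta_h\leq\delta_i/3$.

\begin{lemma}\label{lem:round}
Let $\sigma\in\cT$.
\begin{enumerate}
\item[(a)] $\bigcap_{v\in\sigma}\ker g_v=a\R^s+\R^{E\setminus A_\sigma}$.
\item[(b)] Let $\eta\in\R^E$ and $\gamma_v\in\Z^{A'_v}$ satisfy $|(g_v\eta-\gamma_v)_j|\leq\delta_i$ for all $v\in\sigma$, all $i$ and all $j\in A_v'\cap E_i$. Then there is $\gamma\in\Z^E$ with $g_v\gamma=\gamma_v$ for all $v\in\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\in\sigma$ and write $\tau_v=\tau_v(\eta)$.

(a) If all $g_v\eta$ vanish, then by~\eqref{eq:meet} the vector $a(\tau_v-\tau_w)$ has a zero coordinate in every $E_i$. By triangularity $\tau_v=\tau_w$, so $\eta-a\tau_w$ vanishes on $A_\sigma$. The other inclusion is clear.

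(b) Extend $\gamma_v$ by zero to $E$. By~\eqref{eq:meet}, for each $i$ some coordinate of $a(\tau_v-\tau_w)$ in $E_i$ is within $2\delta_i$ of an integer. By induction on $i$, the $i$th coordinate of $\tau_v-\tau_w$ is within
\[
2\delta_i+2\sum_{h<i}6\delta_h\leq6\delta_i
\]
of an integer. Let $m_v\in\Z^s$ collect these integers. For $j\in A_v\cap E_i$, the numbers $(\eta-a\tau_w)_j$ and $(\gamma_v+am_v)_j$ then differ by at most $\delta_i+6\delta_i+4\delta_i<1/2$. So a nearest integer vector $\gamma$ to $\eta-a\tau_w$ agrees with $\gamma_v+am_v$ on $A_v$, for every $v\in\sigma$. Thus $g_v\gamma=\gamma_v$.
\end{proof}

\subsection*{Complex Towers: Cells}
We use a periodic form of the Cayley trick~\cite{HRS}. Let $\Gamma_v\subset\R^{A'_v}$ be the grid whose coordinates in $E_i$ lie in $\delta_i\Z$. It contains $\Z^{A'_v}$. For $\theta\in\R^E$ let $D_v(\theta)$ be the set of points of $\Gamma_v$ nearest to $g_v\theta$. This is the vertex set of a box. It is also the set of maximizers, at $x=g_v\theta$, in
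\[
f_v(x)=\max_{\omega\in\Gamma_v}\big(\langle x,\omega\rangle-\tfrac12|\omega|^2\big)=\tfrac12|x|^2-\tfrac12\dist(x,\Gamma_v)^2.
\]
Write $[v,\omega]=(\e_v,g_v^{T}\omega)\in\R^V\times\R^E$. For $\sigma\in\cT$ and $\theta\in\R^E$ define the polytope
\[
C(\sigma,\theta)=\conv\{[v,\omega]:v\in\sigma,\ \omega\in D_v(\theta)\}.
\]
We describe points of $Q$ by their barycentric coordinates $\lambda\in\R^V$ in $\cT$, and put
\[
S_\lambda=\sum_v\lambda_vg_v^Tg_v,\qquad X=\{(\lambda,\xi):\lambda\in|\cT|,\ \xi\in\im S_\lambda\}.
\]

\begin{lemma}\label{lem:cells}
The polytopes $C(\sigma,\theta)$ and their faces form a polytopal complex with union $X$.
\end{lemma}

\begin{proof}
Let $\lambda$ have support $\sigma$. The slice of $C(\sigma,\theta)$ over $\lambda$ is $\sum_v\lambda_vg_v^T\conv D_v(\theta)$, which lies in $\im S_\lambda$. It is the subdifferential at $\theta$ of the convex function $f_\lambda(\theta)=\sum_v\lambda_vf_v(g_v\theta)$. This function is invariant under $\ker S_\lambda$ and differs from $\frac12\langle\theta,S_\lambda\theta\rangle$ by a bounded amount. So for each $\xi\in\im S_\lambda$ the function $f_\lambda-\langle\xi,\cdot\rangle$ attains its minimum at some $\theta$, and then $(\lambda,\xi)\in C(\sigma,\theta)$. The union is therefore $X$.

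Given $C(\sigma,\theta)$ and $C(\sigma',\theta')$, consider the linear function
\[
L(\lambda,\xi)=\sum_v\lambda_v\big(f_v(g_v\theta)-f_v(g_v\theta')\big)-\langle\xi,\theta-\theta'\rangle.
\]
Its value at $[v,\omega]$ is nonpositive if $\omega\in D_v(\theta)$ and nonnegative if $\omega\in D_v(\theta')$. In either case it vanishes exactly when $\omega$ lies in both sets. Hence the equations $L=0$ and $\lambda_v=0$ for $v\notin\sigma\cap\sigma'$ cut out the same face of both polytopes, and this face is their intersection.
\end{proof}

\subsection*{Complex Towers: The Quotient}
An element $\gamma\in\Z^E$ acts linearly by $(\lambda,\xi)\mapsto(\lambda,\xi+S_\lambda\gamma)$. It sends $[v,\omega]$ to $[v,\omega+g_v\gamma]$ and $C(\sigma,\theta)$ to $C(\sigma,\theta+\gamma)$. Give $[v,\omega]$ the \emph{label} $(v,\omega\bmod\Z^{A'_v})$. The action preserves labels, and the vertices of one cell have distinct labels. Order the labels and pull each cell in that order. This gives an invariant triangulation $\cS$ of the complex of Lemma~\ref{lem:cells}. Let $K$ be the simplicial complex formed by the label sets of the simplices of $\cS$. Since $1/\delta_i\leq24^{\,s-i+1}$, the number of vertices of $K$ is at most
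\[
\prod_i\big(2^{10}\delta_i^{-4}\big)^{\sqrt{n_i+1}}\leq\exp\Big(20\sum_i(s-i+1)\sqrt{n_i+1}\Big).
\]
It remains to show that $|K|\cong M$.

Suppose two simplices of $\cS$ have the same labels. They lie in cells $C(\sigma,\theta)$ and $C(\sigma,\theta')$, where $\sigma$ is the set of those $v$ that occur in the labels. If $[v,\omega]$ and $[v,\omega']$ are corresponding vertices, then $\omega'-\omega$ is an integer vector whose coordinates in $E_i$ are within $\delta_i$ of those of $g_v(\theta'-\theta)$. In particular it depends only on $v$. By Lemma~\ref{lem:round}(b), one element of $\Z^E$ carries the first simplex to the second. So the fibers of the simplicial map $X\to|K|$ are exactly the $\Z^E$-orbits.

Define $h:X\to M$ by $h(\lambda,\xi)=\mu\big(\sum_v\lambda_vv,\theta\big)$, where $S_\lambda\theta=\xi$. If $\lambda$ has support $\sigma$, then $\ker S_\lambda=\bigcap_{v\in\sigma}\ker g_v$. By Lemma~\ref{lem:round}(a) and~\eqref{eq:fiber}, the map $h$ is well defined and onto, and its fibers are also the $\Z^E$-orbits. It thus induces a bijection $|K|\to M$. As $|K|$ is compact, it suffices to check that $h$ is continuous on each cell.

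Let $(\lambda^k,\xi^k)\to(\lambda,\xi)$ in one cell. Write $\xi^k=\sum_v\lambda^k_vg_v^Tx^k_v$ with $x_v^k$ in a fixed box. Passing to a subsequence, we may assume $x^k_v\to x_v$. Solutions $\theta^k$ of $S_{\lambda^k}\theta^k=\xi^k$ and $\theta$ of $S_\lambda\theta=\xi$ minimize, respectively,
\[
J_k(\eta)=\sum_v\lambda_v^k|g_v\eta-x_v^k|^2\qquad\text{and}\qquad J(\eta)=\sum_v\lambda_v|g_v\eta-x_v|^2.
\]
Let $\sigma$ be the support of $\lambda$, and put $g_\sigma=(g_v)_{v\in\sigma}$. Since $J_k(\theta^k)\leq J_k(\theta)\to J(\theta)$, the sequence $g_\sigma\theta^k$ is bounded, and each of its limit points minimizes $J$, viewed as a strictly convex function on $\im g_\sigma$. Hence $g_\sigma\theta^k\to g_\sigma\theta$. By Lemma~\ref{lem:round}(a), after changing $\theta^k$ by elements of $a\R^s$ we have $\theta^k_j\to\theta_j$ for $j\in A_\sigma$. The coordinates of $\sum_v\lambda_v^kv$ outside $A_\sigma$ tend to zero. Therefore $h(\lambda^k,\xi^k)\to h(\lambda,\xi)$, which completes the proof of Theorem~\ref{thm:towers}. \qed

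\section{Towers and Cobordism}\label{sec:cob}

\subsection{Background}
We treat the two fields together. For $\K=\R$ let $\Omega_n=\fN_n$ and $R=\F_2$. For $\K=\C$ let $\Omega_n=\Omega^U_{2n}$ and $R=\Z$. Cohomology has coefficients in $R$. Put
\[
B(u)=u+b_1u^2+b_2u^3+\cdots,\qquad q(u)=1/B(u),
\]
where $b_i$ is an indeterminate of degree $i$. If the stable tangent bundle of $M$ has Stiefel--Whitney or Chern roots $\chi_j$, set
\[
[M]=\int_M\prod_j\frac{\chi_j}{B(\chi_j)}\ \in R[b_1,b_2,\dots].
\]
We need two classical facts. First, characteristic numbers determine cobordism classes (Thom, Milnor and Novikov; see~\cite{Stong}), so this formula identifies $\Omega=\bigoplus_n\Omega_n$ with a graded subring of $R[b_1,b_2,\dots]$. Second, by Quillen's theorem~\cite{Quillen}, this subring is generated by the coefficients of the formal group law
\[
F(x,y)=B\big(B^{-1}(x)+B^{-1}(y)\big)=x+y+xy\,G(x,y).
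\]
Let $I=\bigoplus_{n>0}\Omega_n$. It is generated as an ideal by the coefficients of $G$.

On a tower, let $u_h$ be the first Stiefel--Whitney or Chern class of the line bundle associated with the character $t_h$. The tangent bundle is stably a sum of line bundles with roots $\chi_j=\sum_ha_{jh}u_h$, for $j\in E$. In the complex case we also allow the stably complex structures obtained by conjugating some of these summands. This replaces $\chi_j$ by $\varepsilon_j\chi_j$, with $\varepsilon_j=\pm1$, and multiplies the orientation by $\prod\varepsilon_j$. In terms of the original orientation,
\begin{equation}\label{eq:class}
[M]=\int_M\prod_{j\in E}\chi_j\,q(\varepsilon_j\chi_j).
\end{equation}
To integrate along the fiber of stage $i$, one divides by $\prod_{j\in E_i}\chi_j$, expands in descending powers of $u_i$, and takes the coefficient of $u_i^{-1}$. This is the projective bundle formula.

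\subsection{Short towers generate}

\begin{theorem}\label{thm:generate}
For every $n\geq1$, the group $\Omega_n$ is generated by the classes of short towers.
\end{theorem}

The plan is to reach every product of $m$ ring generators by a combination of short towers, up to products of more than $m$ generators. Two lemmas make this possible. The first provides generators whose products can be merged into two projective bundles over a common base. The second replaces that base by one with few factors.

\subsection*{Two Power Series}
The series below should be thought of as $\K P^1$- and $\K P^2$-bundles. That such bundles express the formal group law also underlies the double point relation of Levine and Pandharipande~\cite{LP}.

\begin{lemma}\label{lem:series}
There are $\Phi\in I[[x]]$ and $\Psi\in I[[x,y]]$ whose coefficients generate the ideal $I$ and which satisfy
\begin{align}
\Phi(B(u))&=q(u)+q(-u),\label{eq:Phi}\\
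\Psi(B(u),B(v))&=q(u)q(v)-q(v)q(u+v)+q(-u)q(u+v).\label{eq:Psi}
\end{align}
The coefficient of a monomial of degree $i$ lies in $\Omega_{i+1}$ for $\Phi$, and in $\Omega_{i+2}$ for $\Psi$.
\end{lemma}

\begin{proof}
Let $\bar x\in\Omega[[x]]$ be the formal inverse, defined by $F(x,\bar x)=0$. Then $F(x,y)$ is $y-\bar x$ times a unit of $\Omega[[x,y]]$. So
\[
\Phi(x)=-G(x,\bar x)\qquad\text{and}\qquad\Psi(x,y)=\frac{G(x,y)-G(x,\bar x)}{F(x,y)}
\]
are power series with coefficients in $I$, of the stated degrees. These coefficients generate $I$ because $G=F\Psi-\Phi$. From $F(x,\bar x)=0$ we get $\Phi=1/x+1/\bar x$. Together with $G=(F-x-y)/(xy)$, this gives
\[
\Psi=\frac1{xy}-\frac1{yF}+\frac1{\bar xF}.
\]
Now substitute $x=B(u)$ and $y=B(v)$, so that $\bar x=B(-u)$ and $F=B(u+v)$.
\end{proof}

\subsection*{Reducing the Number of Variables}
The first step of the next proof is a special case of the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}.

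\begin{lemma}\label{lem:variables}
Let $P$ be a nonzero homogeneous polynomial of degree $D$ in $r$ variables over a field, and let $2^k>D$. There are $w_1,\dots,w_k\in\{0,1\}^r$ and integers $0\leq c_i\leq D/2^{i-1}$ with sum $D$ such that $z_1^{c_1}\cdots z_k^{c_k}$ has nonzero coefficient in $P(z_1w_1+\dots+z_kw_k)$.
\end{lemma}

\begin{proof}
We claim that for any nonzero polynomial $P$ of degree at most $D$, homogeneous or not, there is $w\in\{0,1\}^r$ such that $P(w+x)$ has a term of degree at most $D/2$. This is clear for $r=0$. Otherwise write $P=x_1^{\nu_0}(x_1-1)^{\nu_1}P'$, with $P'$ divisible by neither $x_1$ nor $x_1-1$. Choose $\epsilon\in\{0,1\}$ with $\nu_\epsilon$ minimal. The polynomial $P'(\epsilon,\cdot)$ is nonzero, of degree at most $D-\nu_0-\nu_1$. Let $w'$ be the point that induction provides for it, and put $w=(\epsilon,w')$. The coefficient of $x_1^{\nu_\epsilon}$ in $P(w+x)$ is $\pm P'(\epsilon,w'+x')$, where $x'=(x_2,\dots,x_r)$. So there is a term of degree at most $\nu_\epsilon+(D-\nu_0-\nu_1)/2\leq D/2$.

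Now put $P_0=P$. Given a nonzero homogeneous $P_{i-1}$ of degree $D_{i-1}$, the claim yields $w_i$ and a nonzero homogeneous component $P_i$ of $P_{i-1}(w_i+x)$ of degree $D_i\leq D_{i-1}/2$. By homogeneity, $P_i(x)$ is the coefficient of $z_i^{c_i}$ in $P_{i-1}(z_iw_i+x)$, where $c_i=D_{i-1}-D_i$. Since $2^k>D$, the polynomial $P_k$ is a nonzero constant. It is the required coefficient.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:generate}}
Suppose the theorem fails. The group $\Omega_n$ is finitely generated, so there are a prime $p$ and a nonzero homomorphism $\rho:\Omega_n\to\F_p$ that vanishes on all short towers. Let $m$ be the largest integer such that $\rho$ is nonzero on $I^m\cap\Omega_n$. Then $1\leq m\leq n$.

By Lemma~\ref{lem:series}, the group $I^m/I^{m+1}$ is spanned by products of $m$ coefficients of $\Phi$ and $\Psi$. Hence for some $r\leq m$ the series
\[
\Theta(x,y)=\prod_{j=1}^r\Psi(x_j,y_j)\prod_{j=r+1}^m\Phi(x_j)\ \in I^m[[x_1,\dots,x_m,y_1,\dots,y_r]]
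\]
has a coefficient in $\Omega_n$ that $\rho$ does not kill. The coefficients of degree $n$ belong to the monomials of degree $D=n-m-r$. Applying $\rho$ to them gives a nonzero homogeneous polynomial $P(x,y)$ of degree $D$ over $\F_p$.

Let $k=\lfloor\log_2n\rfloor+1$. Lemma~\ref{lem:variables} gives linear forms $\alpha_j(z)$ and $\beta_j(z)$ in $z_1,\dots,z_k$ with coefficients in $\{0,1\}$, and exponents $c_i\leq n/2^{i-1}$ with sum $D$, such that
\begin{equation}\label{eq:nonzero}
\text{the coefficient of $z^c=z_1^{c_1}\cdots z_k^{c_k}$ in $P(\alpha(z),\beta(z))$ is nonzero.}
\end{equation}

Let $\mathcal A=R[b_1,b_2,\dots][z_1,\dots,z_k]/(z_1^{c_1+1},\dots,z_k^{c_k+1})$. We work in the ring of iterated Laurent series $\mathcal A((v))((u))$, and write $\Res$ for the coefficient of $z^cu^{-1}v^{-1}$. Let $\widetilde\Theta\in\mathcal A[[u,v]]$ be obtained from $\Theta$ by substituting $x_j=B(u+\alpha_j)$ and $y_j=B(v+\beta_j)$. We compute
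\[
\zeta=\Res\bigg(\widetilde\Theta\cdot q(u)\,q(v)\prod_{i=1}^k\Big(\frac{z_i}{B(z_i)}\Big)^{c_i+1}\bigg)
\]
in two ways.

\smallskip
\emph{First computation: $\zeta$ is an integer combination of short towers.} The elements
\[
\pm(u+\alpha_j),\qquad v+\beta_j,\qquad v+u+\alpha_j+\beta_j
\]
are units in our ring, so \eqref{eq:Phi} and \eqref{eq:Psi} hold with these arguments. They expand $\widetilde\Theta$ into a signed sum of products, each consisting of $m+r$ values of $q$ at such elements. Fix one product, and append the factors $q(u)q(v)$.

We build a tower with $s=k+2$ stages from this product. The first $k$ stages form $\K P^{c_k}\times\dots\times\K P^{c_1}$, with classes $z_k,\dots,z_1$. Stage $k+1$ has class $u$. It has one coordinate with root $u$, and one with root $u+\alpha_j$ for each factor $q(\pm(u+\alpha_j))$, conjugated if the sign is negative. Stage $k+2$ has class $v$. It has one coordinate for each remaining factor, whose argument is the root. All weights lie in $\{0,1,2\}$, and the dimension is $D+m+r=n$. The tower is short: the top two fibers have dimension at most $n$, and the factor $\K P^{c_i}$ is stage $s-i-1$ and satisfies $c_i+1\leq2^{2-i}n$.

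By~\eqref{eq:class} and the projective bundle formula for the top two stages, the class of this tower is exactly the contribution of the chosen product to $\zeta$. Therefore $\zeta\in\Omega_n$ and $\rho(\zeta)=0$.

\smallskip
\emph{Second computation: $\zeta$ modulo $I^{m+1}$.} Put $X_i=B(z_i)$, $Y_1=B(u)$ and $Y_2=B(v)$. The element $B(u+\alpha_j)$ is the sum, under the group law $F$, of $Y_1$ and some of the $X_i$. So it is a series in these quantities with coefficients in $\Omega$, congruent to $Y_1+\alpha_j(X)$ modulo $I$. In the same way, $B(v+\beta_j)$ is congruent to $Y_2+\beta_j(X)$. Hence $\widetilde\Theta=\Xi(X,Y_1,Y_2)$ for a formal series $\Xi$ with coefficients in $I^m$, and
\[
\Xi(X,0,0)\equiv\Theta(\alpha(X),\beta(X))\pmod{I^{m+1}}.
\]
Monomials divisible by $Y_1$ or $Y_2$ do not contribute to $\zeta$, because they cancel the pole of $q(u)$ or of $q(v)$. The monomial $X^\gamma$ contributes nothing unless $\gamma\leq c$ in every coordinate. In that case, the coefficient of $z_i^{c_i}$ in $B(z_i)^{\gamma_i}(z_i/B(z_i))^{c_i+1}$ is the coefficient of $z_i^{c_i-\gamma_i}$ in $(z_i/B(z_i))^{c_i-\gamma_i+1}$, which is $[\K P^{c_i-\gamma_i}]$. Writing $\Xi_\gamma$ for the coefficient of $X^\gamma$ in $\Xi(X,0,0)$, we obtain
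\[
\zeta=\sum_{\gamma\leq c}\Xi_\gamma\prod_{i=1}^k[\K P^{c_i-\gamma_i}]\equiv\Xi_c\pmod{I^{m+1}}.
\]
Thus $\zeta$ and the coefficient of $X^c$ in $\Theta(\alpha(X),\beta(X))$ are elements of $\Omega_n$ whose difference lies in $I^{m+1}$. By the choice of $m$ they have the same image under $\rho$. That image is nonzero by~\eqref{eq:nonzero}, which contradicts the first computation. \qed

\subsection{Proof of the main result}

\subsection*{Unoriented Cobordism}
The zero class contains the boundary of a simplex. By Theorem~\ref{thm:generate}, the $\F_2$-vector space $\fN_d$ has a basis of short real towers. Its dimension is at most the number of partitions of $d$, which is less than $e^{\pi\sqrt{2d/3}}<e^{3\sqrt d}$. Every nonzero class is therefore represented by a connected sum of at most $e^{3\sqrt d}$ short towers. By Theorem~\ref{thm:towers}, each has a smooth triangulation with at most $e^{97\sqrt d}$ vertices. Forming connected sums along facets adds no vertices. This proves (1).

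\subsection*{Complex and Oriented Cobordism}
The group $\Omega_d^U$ vanishes for odd $d$. For $d=2n$, Theorems~\ref{thm:towers} and~\ref{thm:generate} give generators with at most $e^{660\sqrt n}\leq e^{500\sqrt d}$ vertices.

For the oriented group we use two further classical facts; see~\cite{Wall} and~\cite[Chapter IX]{Stong}. The map $\Omega_d^U\to\Omega_d^{SO}/\text{torsion}$ is onto. Moreover, every torsion class lies in the image of the homomorphism $\partial:\fN_{d+1}\to\Omega_d^{SO}$ that sends a manifold to a smooth hypersurface dual to its first Stiefel--Whitney class. So it suffices to triangulate such a hypersurface in a short real tower $M$ of dimension $d+1$.

Take a smooth triangulation of $M$ with $N\leq e^{97\sqrt{d+1}}$ vertices, and lift it to the orientation double cover. Choose a function $f$ on the cover that is odd under the deck transformation, linear on simplices, and equal to $\pm1$ at the vertices. Its zero set descends to a polytopal complex $H\subset M$ with at most one vertex on each edge. Pulling triangulates $H$ with at most $N^2\leq e^{500\sqrt d}$ vertices.

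It remains to smooth $H$. Each zero of $f$ is interior to a simplex with vertices of both signs. The direction from a negative to a positive vertex is tangent to every simplex through that point, and $f$ increases along it. A partition of unity gives a smooth vector field near $f^{-1}(0)$, reversed by the deck transformation, along which the derivative of $f$ is bounded below by a positive constant on all top-dimensional simplices. A sufficiently fine odd mollification $f'$ of $f$ also has positive derivative along this field. Hence $f'$ is a smooth section of the orientation line bundle that is transverse to zero, and the flow lines identify its zero set in $M$ homeomorphically with $H$. This proves (2).

\subsection*{Sharpness}
For even $d$, the Stiefel--Whitney number $w_1^d$ is nonzero on $\RP^d$. For odd $d\geq5$, the number $w_1^{d-5}w_2w_3$ is nonzero on $\RP^{d-5}\times SU(3)/SO(3)$. A nonzero linear functional on $\fN_d$ equals $1$ on half of the classes. Every manifold in those classes has $w_1^{d-5}\neq0$, so it needs at least $\frac12e^{\sqrt{d-5}/2}$ vertices by Proposition~\ref{prop:frick}(a).

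Similarly, the numbers $c_1^{d/2}$ (for $2\mid d$) and $p_1^{d/4}$ (for $4\mid d$) are nonzero on $\CP^{d/2}$. Each is therefore nonzero on some member of any generating set of the corresponding group. The map from that member to $K(\Z,2)$ or $K(\Z,4)$ given by $c_1$ or $p_1$ cannot factor through a complex of dimension less than $d$. Proposition~\ref{prop:frick}(b) now gives (3). \qed

\section{Remarks and Future Directions}

\subsection{The number of stages}
Theorem~\ref{thm:generate} has a consequence that does not mention triangulations. Every closed $d$-manifold is cobordant to a disjoint union of quotients of products of $s\leq\log_2d+4$ spheres by free linear actions of $(\Z/2)^s$. For real towers, this number of stages is optimal up to a factor $2+o(1)$. Indeed, a $d$-dimensional real tower with $s$ stages is determined by how often each vector of $\F_2^s$ occurs as a row of $a$ modulo $2$, so there are at most $(d+2)^{2^s}$ of them. On the other hand, $\dim\fN_d$ is the number of partitions of $d$ with no part of the form $2^j-1$~\cite{Stong}, which is $e^{\Theta(\sqrt d)}$. A spanning set must therefore contain a tower with $(\frac12-o(1))\log_2d$ stages.

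\subsection{Future Directions}
Our construction changes the manifold within its cobordism class, and it says nothing about the size of the manifold one started with. For example, $(\RP^2)^n$ is cobordant to a manifold with $e^{O(\sqrt n)}$ vertices. For $(\RP^2)^n$ itself, Proposition~\ref{prop:frick} and the product triangulation leave the minimum between $e^{c\sqrt n}$ and $6^n$.

\begin{question}
Do $(\RP^2)^n$ and $(S^2)^n$ require exponentially many vertices?
\end{question}

The expansion in the proof of Theorem~\ref{thm:generate} gives no control over the first two Stiefel--Whitney classes of the individual towers, so it does not apply to spin manifolds as it stands.

\begin{question}
Is the spin cobordism group in dimension $d$ generated by manifolds that have triangulations with $e^{O(\sqrt d)}$ vertices?
\end{question}

\end{document}
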